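\documentclass[leqno,12pt]{amsart}

\usepackage{latexsym,amssymb,esint}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title[nonexistence of fully burning traveling waves]
{On the nonexistence of fully burning traveling waves in the 3D Boussinesq system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Traveling waves of the reactive Boussinesq system with an ignition
nonlinearity have been constructed in several settings. They were shown to
burn all of the fluid under a smallness condition on the reaction, which has
been regarded as technical. We prove that for every ignition nonlinearity and
every Prandtl number there is a smooth three-dimensional channel with no-slip
walls, and an open set of Rayleigh numbers and inclinations, for which no
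traveling wave, of any speed, connects the burnt state to the fresh one.
\end{abstract}

\maketitle

\section{Introduction}

A premixed flame whose products are lighter than the fresh mixture sets the
fluid around it in motion. The basic model of this feedback is the reactive
Boussinesq system \cite{VR, CKR, BCR}, which in non-dimensional variables reads:
\begin{equation}\label{nsb}
\begin{split}
T_t + u\cdot\nabla T - \Delta T &= f(T),\\
u_t + d\,u\cdot\nabla u - \nu\Delta u + \nabla p &= T\vec\rho,
\qquad \mathrm{div}\,u = 0.
\end{split}
\end{equation}
The unknowns are the temperature $T\in[0,1]$, which is also the burnt fraction
of the fluid, the velocity $u$ and the pressure $p$. The parameter $\nu>0$ is the
Prandtl number, and $\vec\rho$ is a vertical vector whose length is the Rayleigh
number. The Navier-Stokes equations correspond to $d=1$; following \cite{LM}, we
allow $d=0$ as well. The reaction rate $f$ is Lipschitz and of ignition type,
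meaning that for some $\theta_0\in(0,1)$:
\begin{equation}\label{igni}
f=0 \mbox{ on } [0,\theta_0]\cup\{1\}, \qquad f>0 \mbox{ on } (\theta_0,1).
\end{equation}

Let $D=\R\times\Omega$ be a channel with coordinates $(x,y,z)$, where
$\Omega\subset\R^2$ is smooth, bounded and connected. A solution of (\ref{nsb})
depending on $(x-ct,y,z)$, with insulated no-slip walls, satisfies:
\begin{equation}\label{tw}
\begin{split}
-cT_x - \Delta T + u\cdot\nabla T &= f(T),\\
-cu_x + d\,u\cdot\nabla u - \nu\Delta u + \nabla p &= T\vec\rho,
\qquad \mathrm{div}\,u=0 \quad\mbox{in } D,\\
\partial T/\partial\vec n=0, \quad u&=0 \quad\mbox{on }\partial D.
\end{split}
\end{equation}
By a {\em traveling wave} we mean a classical solution of (\ref{tw}), with
$c\in\R$ and $0\leq T\leq 1$, such that $T$, $u$ and their derivatives up to order
two are bounded and, uniformly on $\Omega$:
\begin{equation*}
\lim_{x\to\pm\infty}u=0,\qquad \lim_{x\to+\infty}T=0,\qquad
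\lim_{x\to-\infty}T=\theta_-.
\end{equation*}
The constant $\theta_-$ is necessarily a zero of $f$. We call the wave
{\em fully burning} if $\theta_-=1$.

When the velocity is a prescribed shear or periodic flow, an ignition
reaction always has a fully burning traveling or pulsating front
\cite{BLL, BN, BH2}. For the coupled system in a non-vertical channel, waves with
a nonzero reaction were obtained by Berestycki, Constantin and Ryzhik \cite{BCR} in
stress-free strips, by Constantin, Lewicka and Ryzhik \cite{CLR} in no-slip
strips, and by Lewicka \cite{Le} for the Stokes system in any dimension.
Lewicka and Mucha \cite[Theorem 1.1]{LM} treated (\ref{tw}). They proved that if
$\vec\rho\cdot e_3\neq 0$, then a traveling wave with $c>0$ and
$\theta_-\in(0,\theta_0]\cup\{1\}$ exists when $d=0$, and also when $d=1$ under a
condition which, for fixed $\Omega$, holds if $|\vec\rho|\nu^{-3/2}$ is
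small. Pulsating fronts in periodic strips are due to Henderson \cite{He}.

In all of these works, the equality $\theta_-=1$ is derived from an additional
hypothesis such as $f(T)\leq k[(T-\theta_0)_+]^2$, with a small $k$ depending on
the channel. This hypothesis is called technical in \cite{BCR, He}, and it is
suggested at the end of \cite{LM} that it might be removed. The purpose of this
paper is to show that it cannot be removed, however the wave is constructed,
and that no condition on $f$ alone can replace it.

\begin{theorem}\label{main}
Let $f$ be any Lipschitz function satisfying (\ref{igni}), and let $\nu_0>0$.
There exist a smooth bounded domain $\Omega\subset\R^2$, diffeomorphic to an
annulus, and a number $R>1$, such that whenever
$$d\in\{0,1\},\qquad \nu\geq\nu_0,\qquad |\vec\rho/\nu - Re_3|\leq 1,$$
the problem (\ref{tw}) has no fully burning traveling wave.
\end{theorem}

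If $d=0$, or if $\nu$ is large, the theorem of \cite{LM} applies to these data.
Traveling waves with a nonzero reaction then exist, and every one of them has
$\theta_-\leq\theta_0$. Theorem \ref{main} also implies that in this channel no
solution of (\ref{nsb}) with limits $1$ and $0$ at the two ends can converge
uniformly to a traveling wave.

\medskip

The cross-section consists of four chambers, joined into a ring by thin ducts:
a very large {\em bath} $B$, a {\em pacer} $P$, an {\em engine} $E$ and a
{\em sensor} $S$. Buoyancy carries a flame in $E$ forward with a velocity
proportional to the jump of $T$ across it. We tune this effect so that the
flame is faster in cold fluid than in slightly preheated fluid. Meanwhile, the
heat leaking into $S$ slowly starts a circulation around the ring, which flushes
$E$ and puts the flame out. The bath can therefore be heated to ignition only by
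new flames in $E$, and these cannot keep up with the first one. The pacer serves
to exclude slow waves led by $B$ or $S$.

Section 2 contains the one-dimensional facts that we need. In section 3 we
introduce a system of ordinary differential equations on the ring, and in
section 4 we prove the nonexistence result for it. The domain $\Omega$ is built
in section 5, and in section 6 we derive the ring system from (\ref{tw}).

Several ingredients have precedents. A mismatch of speeds is the classical
obstruction to fronts for multistable equations \cite{FM}, and Berestycki and
Hamel \cite{BH1} used dumbbell cross-sections to rule out bistable fronts in a
prescribed flow. The slow inhibitor is modeled on excitable media \cite{F}.
A related two-tube model of non-reactive gravitational fingering is studied in
\cite{PTE}, and the nonlocal drift arising in $E$ is that of
repulsive chemotaxis \cite{GHT}.

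\section{Auxiliary results}

In this section $T$ is a $\mathcal{C}^2$ function of one variable, with values in
$[0,1]$, solving:
\begin{equation}\label{ode}
-T''-VT'=f(T)+g,
\end{equation}
where $V$ and $g$ are continuous. One should think of $V$ as the speed of the wave
relative to the fluid. Recall \cite{BNS} that there is a laminar speed $c_0>0$ for
which (\ref{ode}), with $V=c_0$ and $g=0$, has a solution $\Phi$ with $\Phi'<0$,
$\Phi(-\infty)=1$ and $\Phi(+\infty)=0$. Writing $-\Phi'=Q_0(\Phi)$, we have:
$$Q_0'=c_0-f/Q_0 \ \mbox{ on } (0,1),\qquad Q_0(\theta_0)=c_0\theta_0,\qquad Q_0(1)=0.$$

\begin{lemma}\label{class}
Let $V$ be constant, let $g=0$, and let $T$ be a nonconstant solution of (\ref{ode})
on $\R$. Then $|V|\geq c_0$, $VT'<0$ everywhere, and $\sup T=1$.
\end{lemma}
\begin{proof}
Bounded concave functions are constant, so after a reflection $V>0$. The function
$e^{Vx}T'$ is nonincreasing and vanishes at $-\infty$, hence $T'\leq 0$. The limits
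$T(\pm\infty)$ are zeros of $f$. If $T(-\infty)\leq\theta_0$, then $f(T)\equiv 0$
and $T'\equiv 0$. Thus $T(-\infty)=1$ and $T(+\infty)\in[0,\theta_0]$. By uniqueness
$T<1$, so $f(T)>0$ near $-\infty$, and $T'<0$.

Write $-T'=Q(T)$. Then $Q(\theta_0)\leq V\theta_0$ and
$(Q^2-Q_0^2)'=2(VQ-c_0Q_0)$. If $V<c_0$, then $Q^2-Q_0^2$ is negative at $\theta_0$
and decreases as long as it is negative. This contradicts $Q(1)=Q_0(1)=0$.
\end{proof}

The next lemma says that no flame can propagate into fluid of temperature
$\theta$ faster than $c_0+\chi_0\theta$. The strict inequality
$\chi_0<c_0/\theta_0$ is what allows us to treat every $f$. The proof uses a phase
plane barrier, as in \cite{HR}.

\begin{lemma}\label{noign}
There exist $\chi_0\in(0,c_0/\theta_0)$ and $\theta_1\in(0,\theta_0)$ with the
following property. Let $\mu>0$, $\gamma\geq 0$, and let $T$ solve (\ref{ode}) on
$(x_0-\mu/\gamma,x_0]$ (a half-line if $\gamma=0$), with
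$\theta:=T(x_0)\leq\theta_1$. Assume that on this interval
$V\geq c_0+\chi_0\theta+\mu$, and that $g\leq\gamma$ wherever $T\geq\theta$. Then:
$$T'(x_0)\geq-\gamma/\mu.$$
\end{lemma}
\begin{proof}
{\em 1.} The function $r=f(\Phi)/|\Phi'|$ satisfies
$r'\leq \mathrm{Lip} f-r(r-c_0)$ almost everywhere. If the right hand side were
negative at some point, $r$ would blow up at a finite distance to the left of it.
Hence $r_0=\sup f/Q_0$ is finite.

Define $k_0>0$ by $2r_0k_0=c_0(1/\theta_0-k_0)$, and take $\chi_0$ strictly between
this common value and $c_0/\theta_0$. For small $\theta\geq0$, let $\Gamma$ be the
continuous function equal to $(1-k_0\theta)Q_0$ on $[\theta_0,1]$, affine on
$[\theta,\theta_0]$, and vanishing at $\theta$. On $(\theta,\theta_0)$ we have:
$$\Gamma'=c_0\frac{1-k_0\theta}{1-\theta/\theta_0}
=c_0+c_0(1/\theta_0-k_0)\theta+O(\theta^2),$$
while $\Gamma'+f/\Gamma\leq c_0+2r_0k_0\theta+O(\theta^2)$ on $(\theta_0,1)$. So, if
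$\theta\leq\theta_1$ and $\theta_1$ is small:
$$\Gamma'+f/\Gamma\leq c_0+\chi_0\theta \qquad\mbox{on } (\theta,1)\setminus\{\theta_0\}.$$

{\em 2.} Let $Z=-T'-\Gamma(T)$ and suppose that $Z(x_0)=-T'(x_0)>\gamma/\mu$. Move
to the left from $x_0$. As long as $Z>\gamma/\mu$ we have $T'<0$, so
$T\in(\theta,1)$ and, except possibly at one point:
$$-Z'=(V-\Gamma')(Z+\Gamma)-f-g\geq(\mu+f/\Gamma)(Z+\Gamma)-f-\gamma
\geq\mu Z-\gamma>0.$$
Therefore $-T'\geq Z\geq Z(x_0)$ on the whole interval, which contradicts $T\leq 1$.
\end{proof}

\begin{lemma}\label{frozen}
For all $\epsilon,V_0>0$ there is $L_0$ with the following property. Let $T$ solve
(\ref{ode}) on $[x_0-L_0,x_0+L_0]$, with $|V|\leq V_0$ and $|V'|+|g|\leq 1/L_0$.
Assume that $\theta_0+\epsilon\leq T(x_0)\leq 1-\epsilon$ or that
$|T'(x_0)|\geq\epsilon$. Then:
$$|V(x_0)|>c_0-\epsilon\quad\mbox{ and }\quad V(x_0)T'(x_0)<0.$$
Moreover, if $V(x_0)>0$, then $T>1-\epsilon$ somewhere in $[x_0-L_0,x_0]$.
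\end{lemma}
\begin{proof}
Counterexamples with $x_0=0$ and $L_0\to\infty$ are bounded in
$\mathcal{C}^2$. A subsequence converges in $\mathcal{C}^1_{loc}$ to a nonconstant
solution as in Lemma \ref{class}. The conclusions of that lemma give all three
assertions for late terms of the subsequence, a contradiction.
\end{proof}

For $L>0$ let $K_L(x)=e^{-|x|/L}/(2L)$. If $\varphi$ is bounded, then $K_L*\varphi$ is
the only bounded solution of $-L^2Y''+Y=\varphi$. Define:
$$M^\pm_LT(x)=\frac1L\int_0^\infty e^{-s/L}T(x\pm s)~\mathrm{d}s,
\qquad q_L[T]=M_L^-T-M_L^+T.$$
Then $|q_L[T]|\leq 1$ and:
\begin{equation}\label{q}
q_L[T]=-2L(K_L*T)',\qquad q_L[T]'=\frac2L(T-K_L*T).
\end{equation}
We now estimate the speed of a flame carried by the flow $\chi q_L[T]$.

\begin{lemma}\label{flame}
For all $\chi,\mu,\bar c>0$ and $\beta\in(\theta_0,1)$ there is $\eta>0$ with the
following property. Let $L\geq1/\eta$ and let $T$ solve (\ref{ode}) on $\R$ with
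$V=c-u$, where $0\leq c\leq\bar c$ and:
$$|g|+|u'|+|u-\chi q_L[T]|\leq\eta\qquad\mbox{on } [x_0-L^2,\infty).$$
\begin{itemize}
\item[(i)] If $T(x_0)=\beta$ and $T\leq\beta$ on $[x_0,\infty)$, then
$c\geq c_0+\chi(1-\beta)-\mu$.
\item[(ii)] If $T(x_0)=\theta_0$ and $T\leq\theta_0e^{-\mu(x-x_0)}$ on
$[x_0,\infty)$, then $c\geq c_0+\chi-\mu$.
\end{itemize}
\end{lemma}
\begin{proof}
We choose $\epsilon$ small, then $L_0$ from Lemma \ref{frozen} with
$V_0=\bar c+\chi+1$, and then $\eta$ small. In case (i) $T'(x_0)\leq0$, and in case
(ii) $T'(x_0)\leq-\mu\theta_0$. In both cases Lemma \ref{frozen} gives
$V(x_0)>c_0-\epsilon$ and a point $x_1\in[x_0-L_0,x_0]$ with $T(x_1)>1-\epsilon$.

We claim that $T\geq1-\epsilon$ on $[x_0-L/\sqrt\epsilon,x_1]$. If not, let $x_2$ be
the largest point of this interval where $T=1-\epsilon$. Then $T'(x_2)\geq0$, so
$V(x_2)<0$ by Lemma \ref{frozen}. By (\ref{q}), however, $q_L[T]'\geq-2\epsilon/L$ on
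$[x_2,x_1]$ and $q_L[T]'\geq-2/L$ on $[x_1,x_0]$. Hence:
$$V(x_2)\geq V(x_0)-2\eta-2\chi(\sqrt\epsilon+L_0/L)>0,$$
and the claim follows. Consequently:
$$c=V(x_0)+u(x_0)\geq c_0-\epsilon-\eta
+\chi(1-\epsilon)\big(e^{-L_0/L}-e^{-1/\sqrt\epsilon}\big)-\chi M_L^+T(x_0).$$
It remains to note that $M_L^+T(x_0)$ is at most $\beta$ in case (i), and at most
$1/(\mu L)$ in case (ii).
\end{proof}

We close with an elementary observation.
\begin{lemma}\label{short}
If $T$ solves (\ref{ode}) on $[x_0-r,x_0+r]$, with $|V|\leq V_0$ and
$|f(T)+g|\geq\gamma>0$, then $\gamma\leq 4/r^2+4V_0/r$.
\end{lemma}
\begin{proof}
One of the functions $Y=T$, $Y=1-T$ satisfies $-Y''-VY'\geq\gamma$. Evaluate this at
a minimum point of $Y+2(x-x_0)^2/r^2$, which is interior.
\end{proof}

\section{The flow in a ring of four cells}

Consider four cells $B,P,E,S$, arranged in a cycle in this order. Sums over $j$
will run over the two neighbors of a cell $i$. The cell $i$ has an area $a_i>0$ and
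a mean height $z_i$. The duct between neighbors $i,j$ has a conductance
$\kappa_{ij}=\kappa_{ji}>0$ and a height $z_{ij}=z_{ji}$. The unknowns are
$\mathcal{C}^2$ functions on $\R$: temperatures $T_i\in[0,1]$ and bounded pressures
$p_i$. The axial velocities $u_i$ and the fluxes $w_{ij}$ from $i$ to $j$ obey
Darcy's law and conservation of mass:
\begin{equation}\label{flow}
\begin{split}
&u_i=-\Pi_i',\qquad \Pi_i=p_i+z_iT_i,\qquad \textstyle\sum_i a_i\Pi_i=0,\\
&w_{ij}=\kappa_{ij}\big(p_i-p_j+z_{ij}(T_i-T_j)\big),\qquad
a_iu_i'+\textstyle\sum_jw_{ij}=0.
\end{split}
\end{equation}
With $V_i=c-u_i$, the temperatures solve:
\begin{equation}\label{heat}
-T_i''-V_iT_i'=f(T_i)+g_i,\qquad g_i=\frac1{a_i}\sum_jb_{ij}(T_j-T_i).
\end{equation}
Here $b_{ij}=\kappa_{ij}\mathcal{B}(w_{ij}/\kappa_{ij})$ and
$\mathcal{B}(s)=s/(e^s-1)$, as in the Scharfetter-Gummel flux \cite{SG}. The function
$\mathcal{B}$ is positive and decreasing, $\mathcal{B}(0)=1$ and
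$\mathcal{B}(-s)=\mathcal{B}(s)+s$. Hence $b_{ji}=b_{ij}+w_{ij}$ and:
\begin{equation}\label{b}
(w_{ji})_+\leq b_{ij}\leq\kappa_{ij}+(w_{ji})_+.
\end{equation}
We also allow $a_B=\infty$. This means that $T_B$ is constant, $p_B=0$, and that the
differential equations for $i=B$ and the normalization $\sum a_i\Pi_i=0$ are dropped.

For $a_B<\infty$, a {\em ring wave} is a solution with $c>0$ such that
$T_i'$, $u_i$ and $T_i-T_j$ tend to $0$ as $x\to+\infty$. With $A=\sum_ia_i$, define:
\begin{equation}\label{I}
I=\frac1{cA}\sum_ia_i(V_iT_i+T_i'),\qquad\mbox{so that}\quad
I'=-\frac1{cA}\sum_ia_if(T_i).
\end{equation}
Thus $I$ is nonincreasing, and every $T_i$ tends to $I(+\infty)$ as $x\to+\infty$.

\medskip

We now fix several numbers which depend only on $f$. With $\chi_0,\theta_1$ from
Lemma \ref{noign}, choose $\chi_E$ and $\beta\in(\theta_0,1)$, and define $\chi_P$, so that:
$$\chi_0<\chi_E<c_0/\beta,\qquad \chi_P=\tfrac12\min\{c_0,\chi_E(1-\beta)\}.$$
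Decrease $\theta_1$ to have $\chi_0\theta_1\leq\chi_P(1-\beta)/2$, and put
$\theta_*=\theta_1/2$. Take $\sigma\in(0,\theta_*/4)$ and $\mu>0$ so small that:
\begin{equation}\label{mu}
5\mu\leq\min\big\{c_0-\chi_E\beta,\ \chi_P(1-\beta)/2,\
\chi_E\theta_*-\chi_0(\theta_*+3\sigma)\big\}.
\end{equation}
Finally, set $c_1=c_0+\chi_0\theta_1+\mu$ and $\bar c=c_1+\chi_E+\mu$. When
$V\geq c_1$, Lemma \ref{noign} applies at every level $\theta\leq\theta_1$.

The ring depends on five parameters, chosen in the following order: $\ell$ large,
$\alpha\in(0,1/4)$ small, $H$ large, $m$ large, and $a_B\geq m^2$ large. With
$\ell_P=\ell$ and $\ell_E=\ell^2$, we set:
\begin{equation}\label{par}
\begin{split}
&a_P=m\ell_P^2,\quad a_E=1,\quad a_S=m,\\
&z_P=2\chi_P\ell_P,\quad z_E=2\chi_E\ell_E,\quad z_S=z_B=0,\\
&z_{BP}=z_{PE}=z_{ES}=0,\quad z_{SB}=H,\\
&\kappa_{BP}=m,\quad\kappa_{PE}=(1-\alpha)\ell_E^{-2},\quad
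\kappa_{ES}=\alpha\ell_E^{-2},\\
&\kappa_{SB}^{-1}=\kappa_{BP}^{-1}+\kappa_{PE}^{-1}+\kappa_{ES}^{-1}.
\end{split}
\end{equation}
In particular $1<z_P<z_E<H-1$. We write $\kappa=\alpha(1-\alpha)\ell_E^{-2}$, so that
$\kappa_{SB}$ increases to $\kappa$ as $m\to\infty$.

\begin{theorem}\label{ring}
The parameters can be chosen so that there are no three ring waves with a common
speed $c$ which satisfy, respectively:
\begin{itemize}
\item[(W1)] $T_P(0)=\beta$ and $T_P\leq\beta$ on $[0,\infty)$,
\item[(W2)] $I(0)=0$ and $\max_iT_i(0)\geq\theta_0$,
\item[(W3)] $I(0)=\theta_*$ and $\max_iT_i(0)\geq\theta_0$.
\end{itemize}
\end{theorem}

Until the end of section 4, the constants in $O(\cdot)$ depend only on $f$, while
$C$ may depend also on $\ell,\alpha,H$. The symbol $o(1)$ stands for a quantity
tending to $0$ as $m\to\infty$, uniformly in $x$, in $a_B\in[m^2,\infty]$ and in the
solution. The following lemma describes the flow; the function $W$ in it is the
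circulation around the ring.

\begin{lemma}\label{hyd}
Let $W=-\kappa p_S$ and $\ell_S=(m/2\kappa_{SB})^{1/2}$. Every solution of
(\ref{flow}), (\ref{heat}) satisfies:
\begin{itemize}
\item[(i)] $|\Pi_i|\leq C$ for all $i$, $\ |g_S|\leq C/m$,
$\ |\Pi_B|+|\Pi_B''|+|g_B|\leq Cm/a_B$, and $u_S,u_B,W'=o(1)$,
\item[(ii)] $u_i=\chi_iq_{\ell_i}[T_i]+O(1/\ell)$ and $u_i'=O(1/\ell)$ for $i=P,E$,
\item[(iii)] $g_P=\omega(x)(T_B-T_P)+o(1)$, where $\omega\geq1/C$ and
$\omega=O(1/\ell)$,
\item[(iv)] $w_{PE}=W+O(1/\ell_E)$ and $w_{ES}=W+O(\alpha/\ell_E)$,
\item[(v)] $W=\frac12\kappa H\,K_{\ell_S}*(T_S-T_B)+o(1)$.
\end{itemize}
\end{lemma}
\begin{proof}
{\em 1.} By (\ref{flow}):
\begin{equation}\label{Pi}
a_i\Pi_i''=\sum_jw_{ij}=\sum_j\kappa_{ij}(\Pi_i-\Pi_j+e_{ij}),\qquad |e_{ij}|\leq2H.
\end{equation}
Hence $N_i=\sup|\Pi_i|$ exceeds by at most $2H$ the average of the neighboring $N_j$
with weights proportional to $\kappa_{ij}$. For $i=P,S$ the weight of $B$ is at least
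$1/3$. With $N=\max_iN_i$, this gives $N\leq\frac23N+\frac13N_B+4H$, that is
$N\leq N_B+12H$. The normalization gives $N_B\leq CmN/a_B$. So $N\leq13H$, the fluxes
$w_{PE},w_{ES},w_{SB}$ are bounded by $C$, and $|w_{BP}|\leq Cm$. Now (i) follows from
(\ref{b}), (\ref{Pi}) and the inequality
$\sup|\Pi_i'|^2\leq4\sup|\Pi_i|\sup|\Pi_i''|$.

{\em 2.} For $i=P$, equation (\ref{Pi}) reads:
$$-\ell_P^2\Pi_P''+\Pi_P=z_PT_P+p_B-w_{PE}/m=z_PT_P+o(1).$$
By (\ref{q}) we get (ii) for $P$, and $p_P=O(\ell)$. Since
$b_{PB}/a_P=\ell^{-2}\mathcal{B}(p_P-p_B)$ and $b_{PE}/a_P=o(1)$, (iii) follows.
For $i=E$ we have:
$$-\ell_E^2\Pi_E''+\Pi_E=z_ET_E+(1-\alpha)p_P+\alpha p_S.$$
As $p_P=O(\ell)$ and $p_S'=-u_S=o(1)$, it follows that
$u_E=\chi_Eq_{\ell_E}[T_E]+O(\ell/\ell_E)$ and $p_E=\alpha p_S+O(\ell_E)$. This yields
(iv), and also the rest of (ii), because $u_E'=w_{PE}-w_{ES}$.

{\em 3.} Let $\lambda_P=\kappa_{SB}/\kappa_{BP}$,
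$\lambda_E=\lambda_P+\kappa_{SB}/\kappa_{PE}$ and:
$$Y=\Pi_S+(\lambda_Pa_P\Pi_P+\lambda_E\Pi_E)/m=p_S+o(1).$$
By (\ref{Pi}) and the last line of (\ref{par}):
\begin{equation*}
\begin{split}
mY''&=w_{SB}-\kappa_{SB}\Big(\frac{w_{BP}}{\kappa_{BP}}+\frac{w_{PE}}{\kappa_{PE}}
+\frac{w_{ES}}{\kappa_{ES}}\Big)\\
&=\kappa_{SB}\big(2(p_S-p_B)+H(T_S-T_B)\big).
\end{split}
\end{equation*}
Thus $-\ell_S^2Y''+Y=-\frac12H(T_S-T_B)+o(1)$, which proves (v).
\end{proof}

From now on $\ell$ and $m$ are so large that $|u_S|$, $|u_B|$ and the errors in (ii)
are less than $\mu/2$, and the errors in (iv) are less than $1/2$.

\section{The bounds on the speed of ring waves}

We first show that the foremost flame is in the engine, and that it is fast.

\begin{lemma}\label{lead}
Let $\ell$ be large and then $\alpha$ small. For any admissible $H$ and all large $m$,
the existence of ring waves (W1) and (W2) with speed $c$ implies:
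\begin{equation}\label{speed}
c_0+\chi_E-\mu\leq c\leq\bar c.
\end{equation}
\end{lemma}
\begin{proof}
{\em 1. The pacer.} If $c\leq\bar c$, then Lemma \ref{flame} (i) applies to $T_P$ in
(W1), by Lemma \ref{hyd} (ii), (iii). It gives $c\geq c_0+\chi_P(1-\beta)-\mu$. By
(\ref{mu}), in any case $c\geq c_1+\mu$. From now on we consider the wave (W2), for
which we thus have:
\begin{equation}\label{Vlow}
V_S,V_B\geq c_1,\qquad V_P\geq c_0/2\geq2\mu\qquad\mbox{on }\R.
\end{equation}

{\em 2. The circulation vanishes near the leading edge.} Since $I(+\infty)\geq0$,
(\ref{I}) shows that $I\equiv0$ and $f(T_i)\equiv0$ on $[0,\infty)$. Hence
$T_i(+\infty)=0$ and $T_i\leq\theta_0$ on $[0,\infty)$, with $T_i(0)=\theta_0$ for
some $i$. If $X\geq0$ and all $V_i\geq2\mu$ on $[X,\infty)$, then:
\begin{equation}\label{decay}
T_i(x)\leq\theta_0e^{-\mu(x-X)}\qquad\mbox{for all } i \mbox{ and } x\geq X.
\end{equation}
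Indeed, the right hand side $Y$ satisfies $-Y''-V_iY'>0$, while $g_i\leq0$ at a
maximum of $T_i-Y$ over $i$ and $x$. So this maximum cannot be positive.

For $x\geq0$ we have $q_{\ell_E}[T_E]\leq\theta_0+e^{-x/\ell_E}$. By (\ref{mu}),
(\ref{decay}) holds with some $X$ depending only on $\ell$ and $f$. For $i=S,B$,
Lemma \ref{noign} and (\ref{Vlow}) give $T_i'\geq-C/m$ wherever $T_i\leq\theta_1$.
Moving to the left from $x=m^{3/4}$, we find that $T_S,T_B=o(1)$ on
$[-m^{3/4},\infty)$. Since $\ell_S\leq Cm^{1/2}$, Lemma \ref{hyd} (iv), (v) and
(\ref{b}) yield:
\begin{equation}\label{off}
W=o(1),\qquad g_E=O(1/\ell)\qquad\mbox{on }[-m^{1/2},\infty).
\end{equation}
We also see that $T_P(0)=\theta_0$ or $T_E(0)=\theta_0$.

{\em 3. The bound (\ref{decay}) holds with $X=0$.} We need $V_E\geq2\mu$ on
$[0,\infty)$. This is clear if $c>\bar c$, so let $c\leq\bar c$. If $T_E<\beta$ on
$[-m^{1/4},\infty)$, then $u_E\leq\chi_E\beta+\mu$ on $[0,\infty)$, and (\ref{mu})
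applies. Otherwise, Lemma \ref{flame} (i) at the last point where $T_E=\beta$ gives:
\begin{equation}\label{rough}
c\geq c_0+\chi_E(1-\beta)-\mu.
\end{equation}
Then $V_E\geq c_0-\chi_E\beta-2\mu\geq2\mu$ on all of $\R$.

{\em 4. The upper bound.} We claim that for $i=P,E$:
\begin{equation}\label{late}
V_i\geq c_1 \mbox{ on }\R\quad\Longrightarrow\quad T_i(0)<\theta_0.
\end{equation}
Indeed, by step 3, $T_i\leq\theta_1/2$ at $x=\mu^{-1}\log(2\theta_0/\theta_1)$. We
apply Lemma \ref{noign} with $\gamma$ a fixed multiple of $1/\ell$, which is allowed by
(\ref{off}) and Lemma \ref{hyd} (iii). It gives $T_i'\geq-O(1/\ell)$ at those $x\geq0$
where $T_i\leq\theta_1$. Thus $T_i(0)\leq\theta_1$ for large $\ell$. If $c>\bar c$,
then (\ref{late}) applies to both $P$ and $E$, contrary to step 2. So $c\leq\bar c$.

{\em 5. The lower bound.} If $T_E(0)=\theta_0$, then Lemma \ref{flame} (ii) ends the
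proof. Suppose instead that $T_P(0)=\theta_0$, so that $T_P'(0)\leq-\mu\theta_0$. We
use Lemma \ref{frozen} with $\epsilon=\min\{\mu\theta_0,(1-\beta)/2\}$. Since $V_P>0$,
it provides $x_1\in[-L_0,0]$ with $T_P(x_1)>1-\epsilon$, and it shows that $T_P'<0$
wherever $T_P=1-\epsilon$. Hence $T_P>1-\epsilon$ on $(-\infty,x_1]$.

On $J=[-m^{1/4},x_1]$, Lemma \ref{hyd} (iv) and (\ref{off}) give:
$$b_{EP}\geq\tfrac12\ell_E^{-2}\mathcal{B}\big(O(\ell_E)\big),\qquad
b_{ES}=O(\alpha/\ell_E).$$
If $T_E<\beta$ on $J$, then $g_E\geq\epsilon b_{EP}-b_{ES}$ there. For small $\alpha$
this exceeds a positive number independent of $m$, which contradicts Lemma \ref{short}.
So $T_E$ reaches $\beta$ on $J$, and (\ref{rough}) holds as in step 3. But then
$V_P\geq c_0+\chi_P-2\mu\geq c_1$, and (\ref{late}) contradicts $T_P(0)=\theta_0$.
\end{proof}

Next we show that at the speed (\ref{speed}) nothing can burn beside a bath of
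temperature $\theta_*$. Note that for fixed $\ell,\alpha,H,m$ and bounded $c$, all
solutions are bounded in $\mathcal{C}^{2,1}(\R)$ uniformly in $a_B$, by Lemma
\ref{hyd} (i) and the equations.

\begin{lemma}\label{bath}
Let $H$ and then $m$ be large. Consider a solution with $a_B=\infty$,
$T_B\equiv\theta\leq\theta_*$ and $c$ as in (\ref{speed}), such that
$T_P,T_S\leq\theta+3\sigma$ on $[0,\infty)$. Then:
\begin{itemize}
\item[(i)] $T_P,T_S\leq\theta+2\sigma$ on $\R$,
\item[(ii)] if $\theta=\theta_*$, then $T_E(0)<\theta_0$.
\end{itemize}
\end{lemma}
\begin{proof}
{\em 1. All $T_i\geq\theta$.} Suppose that $\inf_{i,x}T_i(x)<\theta$. Passing to a
limit of translates, we obtain a solution for which this infimum is attained, by some
$T_i$ at $0$. There $g_i=-T_i''-f(T_i)\leq0$. Since $b_{ij}>0$, both neighbors of $i$
attain the infimum at $0$ as well. Repeating this we reach $B$, a contradiction.

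{\em 2. The pacer stays cold.} By (\ref{speed}), $V_P,V_S\geq c_1$. We claim that for
$i=P,S$, $\vartheta\in[\theta,\theta+2\sigma]$ and $\gamma>0$:
\begin{equation}\label{cool}
g_i\leq-\gamma \mbox{ wherever } T_i\geq\vartheta\quad\Longrightarrow\quad
T_i\leq\vartheta \mbox{ on }\R.
\end{equation}
Indeed, by Lemma \ref{noign}, $T_i'\geq0$ wherever $\vartheta\leq T_i\leq\theta_1$. So
the bound $T_i\leq\theta+3\sigma<\theta_1$ extends from $[0,\infty)$ to $\R$. If
$T_i>\vartheta$ at some point, then this remains true to the right of it. On that
half-line $f(T_i)+g_i\leq-\gamma$, contrary to Lemma \ref{short}.

By (\ref{cool}) and Lemma \ref{hyd} (iii), $T_P\leq\theta+\sigma$ on $\R$.

{\em 3. Circulation quenches the engine.} There is $W_0\geq2$, depending only on $f$,
such that:
\begin{equation}\label{quench}
W(x)\geq W_0\quad\Longrightarrow\quad T_E(x)\leq\theta+2\sigma.
\end{equation}
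To see this, note that $w_{PE},w_{ES}\geq W_0/2$ on $[x-1,x+1]$, by Lemma \ref{hyd}
(i), (iv). By (\ref{b}), $b_{EP}\geq W_0/2$ and $b_{ES}\leq1$ there. Let
$v=T_E-\theta-\sigma$ and assume that $v(x)>0$. The function $v(s)-(s-x)^2$ has an
interior maximum on $[x-1,x+1]$. At that point (\ref{heat}) gives:
$$\tfrac12W_0\,v(x)\leq b_{EP}(T_E-T_P)\leq2+2\sup|V_E|+\max f+1=O(1),$$
and (\ref{quench}) follows.

{\em 4. The sensor stays cold.} By Lemma \ref{noign},
$T_S(x+s)\geq\min\{T_S(x),\theta_1\}-Cs/m$ for $s\geq0$. Together with step 1 and
Lemma \ref{hyd} (v), this yields:
\begin{equation}\label{W}
W\geq\tfrac14\kappa H\big(\min\{T_S,\theta_1\}-\theta\big)-o(1).
\end{equation}
Let $H$ be large. Wherever $T_S\geq\theta+2\sigma$, we have $W\geq W_0$, hence
$T_E\leq T_S$ and $g_S\leq-2\sigma b_{SB}/m$. Since $b_{SB}\geq1/C$, (\ref{cool})
completes the proof of (i).

{\em 5. The engine.} Let $\theta=\theta_*$. By step 1,
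$q_{\ell_E}[T_E]\leq1-\theta_*$. So, by (\ref{speed}) and (\ref{mu}):
$$V_E\geq c_0+\chi_E\theta_*-2\mu\geq c_0+\chi_0(\theta_*+3\sigma)+\mu.$$
By (i), $g_E\leq0$ wherever $T_E\geq\theta+2\sigma$. Lemma \ref{noign} shows that
$T_E'\geq0$ wherever $\theta+2\sigma\leq T_E\leq\theta+3\sigma$.

Suppose that $T_E(0)\geq\theta_0$. Then $T_E\geq\theta+3\sigma$ on all of
$[0,\infty)$. On this half-line, (\ref{quench}) and (\ref{W}) give:
$$-\tfrac12\leq W<W_0,\qquad T_S-\theta\leq\frac{4(W_0+1)}{\kappa H}.$$
Hence $w_{ES}\geq-1$ and $w_{SB}\geq\kappa_{SB}\,p_S\geq-W_0$, so that
$b_{SE}\geq\kappa_{ES}\mathcal{B}(1/\kappa_{ES})$ and $b_{SB}\leq1+W_0$. Therefore:
$$mg_S\geq\sigma\kappa_{ES}\mathcal{B}(1/\kappa_{ES})-\frac{4(W_0+1)^2}{\kappa H}
\qquad\mbox{on }[0,\infty).$$
For large $H$ the right hand side is positive, which contradicts Lemma \ref{short}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ring}]
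Fix $\ell,\alpha,H,m$ so that Lemmas \ref{lead} and \ref{bath} hold, and suppose that
the three waves exist for a sequence $a_B\to\infty$. Their speeds satisfy
(\ref{speed}), and we may assume that they converge. Consider the waves (W3).

By Lemma \ref{hyd} (i), $p_B,u_B,g_B\to0$ uniformly. So any limit of translates of
$T_B$ solves (\ref{ode}) with $g=0$ and a constant $V\geq c_1$. By Lemmas \ref{class}
and \ref{noign}, such a solution is constant if it takes a value in $[0,\theta_1]$.
Hence $T_B'\to0$, and by (\ref{I}) also $T_B-I\to0$, uniformly on the set
$\{T_B\leq\theta_1\}$. On $[0,\infty)$ we have $I\leq\theta_*<\theta_1$, and
$T_B(+\infty)=I(+\infty)$. By continuity, $T_B-I\to0$ uniformly on $[0,\infty)$.

It follows that any limit of translates centered at points of $[0,\infty)$ is a
solution with $a_B=\infty$ and $T_B\equiv\theta\leq\theta_*$. Suppose that, for
arbitrarily large $a_B$, the inequality $\max\{T_P,T_S\}\geq T_B+3\sigma$ holds
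somewhere on $[0,\infty)$. Centering at the last such point, we obtain a limit which
contradicts Lemma \ref{bath} (i). So the opposite inequality holds on $[0,\infty)$ for
large $a_B$. The limit centered at $0$ then satisfies the assumptions of Lemma
\ref{bath} with $\theta=\theta_*$, and by (W3) it has $T_E(0)\geq\theta_0$. This
contradicts Lemma \ref{bath} (ii).
\end{proof}

\section{The channel and the uniform bounds}

The parameters of the ring are now fixed as in Theorem \ref{ring}. For a large integer
$n$, put:
$$h=\exp(-e^n),\qquad\delta=\sqrt{nh},\qquad R_n=\frac{12}{h^2\delta}.$$
Every positive power of $\delta$, and of $1/|\log\delta|$, tends to $0$ faster than
any power of $1/n$. From now on, $C$ is independent of $n$ and $o(1)$ refers to
$n\to\infty$.

We first draw a graph in the $(y,z)$ plane. Choose $0=y_B<y_P<y_E<y_S$ with
$|y_i-y_j|=1/(n\kappa_{ij})$ for all neighbors $i,j$; this is possible by the last line
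of (\ref{par}). The duct $ij$ is the horizontal segment from $y_i$ to $y_j$ at height
$\delta z_{ij}$. The cell $i$ is a comb. Its spine is the shortest segment of the line
$y=y_i$ which contains the ends of its two ducts and all heights
$|z-\delta z_i|\leq\delta/2$. Along the latter range we attach horizontal teeth of
length $4a_i\delta$, at intervals $4h$. They point to the left for $B$, and to the right
for the other cells. All vertices are rounded to the lattice $4h\mathbb{Z}^2$.

Let $\Omega=\Omega_n$ be the set of points whose $\ell^\infty$ distance from the graph
is less than $h/2$, with each corner smoothed within distance $h/4$ by a fixed profile
scaled by $h$. Since $1<z_P<z_E<H-1$, the graph has exactly one cycle, so $\Omega$ is
diffeomorphic to an annulus. Let $N_{ij}\subset\Omega$ be the rectangle of width $h$
along the duct $ij$, shortened by $2h$ at both ends. The rest of $\Omega$ consists of
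four components $\omega_i$, and:
$$|\omega_i|=\delta^2(a_i+o(1)),\qquad|N_{ij}|\leq C\delta^2/n^2.$$
We write $\langle g\rangle_i$ for the mean of $g$ over $\omega_i$, and $\bar g$ for its
mean over $\Omega$. By $\Sigma_s$ we denote the transversal segment of $N_{ij}$ at
distance $s$ from its end at $\omega_i$. We use the normalized norms:
$$|g|_*^2=\delta^{-2}\int_\Omega|g|^2,\qquad\|g\|^2=\delta^{-2}\int_D|g|^2.$$

\begin{lemma}\label{geom}
Let $k=h^2/12$.
\begin{itemize}
\item[(i)] For $g\in H^1(\Omega)$:
$$\fint_{\omega_i}|g-\langle g\rangle_i|^2\leq Cn\delta|\nabla g|_*^2,\qquad
\fint_{\Sigma_s}|g-\langle g\rangle_i|^2\leq Cn(s+\delta)|\nabla g|_*^2.$$
In particular, $|\langle g\rangle_i-\langle g\rangle_j|+|g-\bar g|_*\leq C|\nabla g|_*$.
\item[(ii)] $|g|_*\leq Ch|\nabla g|_*$ for $g\in H^1_0(\Omega)$, and
$\|g\|_{L^6}\leq C(\|\nabla g\|_{L^2}+h^{-1}\|g\|_{L^2})$ for $g\in H^1(D)$.
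\item[(iii)] If $u\in H^1_0(D)$, $\mathrm{div}\,u=0$ and
$-k\Delta u+\nabla p=G\in L^2(D)$, then:
$$h^2\|\nabla^2u\|+\|\nabla p\|\leq C(\|G\|+h\|\nabla u\|).$$
\end{itemize}
\end{lemma}
\begin{proof}
Cover $\Omega$ by the sets $\Omega\cap(v+(-3h,3h)^2)$, where $v$ runs over the lattice
points of the graph. They are connected and Lipschitz, they have bounded overlap, and
after dilation by $1/h$ they belong to a fixed finite list of shapes. The Poincar\'e,
trace and Sobolev inequalities therefore hold on them, and on their products with
intervals of length $h$, with uniform rescaled constants. The same is true of the
interior and boundary $H^2$ estimates for the Stokes system \cite[Chapter IV]{G}.
Summation gives (ii) and (iii).

The squared difference of the means of $g$ over two adjacent sets is at most $C$ times
the integral of $|\nabla g|^2$ over their union. Along a simple path of length $s$ there
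are at most $Cs/h$ such pairs. So the squared difference of the means at its ends is at
most $C(s/h)\int_\Omega|\nabla g|^2=Cns|\nabla g|_*^2$. Any two points of a comb are
joined by a path of length at most $C\delta$, and the ducts have length at most $C/n$.
This proves (i).
\end{proof}

Assume now that $(c,T,u)$ is a fully burning wave in $D=\R\times\Omega_n$, with
$\nu\geq\nu_0$ and $\vec\rho/\nu=R_ne_3+\vec r$, where $|\vec r|\leq1$. The function
$\hat z=z/\delta$ is bounded by $C$, and:
$$kR_nTe_3=\nabla(\hat zT)-\hat z\nabla T.$$
Similarly, as in \cite{LM}, the field $T\vec r$ differs from the gradient of
$r_1\int_0^x\bar T+(r_2y+r_3z)T$ by a field of norm at most $C\|\nabla T\|$. We
multiply the flow equation by $k/\nu$ and absorb the gradients into the pressure. It
becomes:
\begin{equation}\label{mom}
-k\Delta u+\nabla p+\hat z\nabla T=F+\mathcal{N},\qquad
\mathcal{N}=-\frac{kd}\nu\,u\cdot\nabla u,
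\end{equation}
where $\|F-(kc/\nu)u_x\|\leq Ch^2\|\nabla T\|$. Define:
$$T_i=\langle T\rangle_i,\qquad u_i=\langle u^1\rangle_i,\qquad
\mathcal{N}_*(x)=\delta^{-2}\int_\Omega|\mathcal{N}(x,\cdot)|.$$

\begin{lemma}\label{bounds}
There holds:
\begin{itemize}
\item[(i)] $1/C\leq c\leq C$ and $\|\nabla T\|+\|u\|+h\|\nabla u\|\leq C$,
\item[(ii)] $\|F\|\leq Ch$, $\ \|\nabla p\|\leq Cn$,
$\ \|\mathcal{N}_*\|_{L^1(\R)}\leq Ch$, $\ \|\mathcal{N}_*\|_{L^2(\R)}\leq Ch^{1/2}$,
\item[(iii)] for each $\theta<\theta_0$, the integral of $\overline{f(T)}$ over the set
$\{x;\ \max_iT_i(x)\leq\theta\}$ is $o(1)$.
\end{itemize}
\end{lemma}
\begin{proof}
{\em 1. The energy.} By interpolation $\nabla T,\nabla u\to0$ as $|x|\to\infty$, and by
incompressibility $\int_\Omega u^1=0$. Integrating the first equation in (\ref{tw})
against $1$ and against $T$, we get:
$$\int_Df(T)=c|\Omega|,\qquad
\int_D|\nabla T|^2=\int_Df(T)T-\frac c2|\Omega|\leq c|\Omega|.$$
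Hence $c|\Omega|\geq\int_D\sqrt{f(T)}\,|T_x|\geq|\Omega|\int_0^1\sqrt f$, so
$c\geq1/C$. Next, integrate (\ref{mom}) against $u$ over $(-a,a)\times\Omega$. The
pressure and the inertial terms leave only boundary terms. These vanish as
$a\to\infty$, since $u\to0$, $\int_\Omega u^1=0$ and $\nabla p$ is bounded. By Lemma
\ref{geom} (ii):
\begin{equation}\label{en}
\|u\|+h\|\nabla u\|\leq C\|\nabla T\|\leq C\sqrt c.
\end{equation}

{\em 2. The speed.} If $\max_iT_i(x)\leq\theta<\theta_0$, then
$f(T)\leq C_\theta|T-T_i|^2$ on $\{x\}\times\Omega$ for each $i$. By Lemma \ref{geom}
(i), the integral in (iii) is at most:
\begin{equation}\label{cold}
C_\theta(n\delta+n^{-2})\|\nabla T\|^2=o(1)\,c.
\end{equation}
Integrating the temperature equation over $(x,\infty)\times\Omega$ gives:
\begin{equation}\label{In}
I_n(x):=\frac1c\int_x^\infty\overline{f(T)}
=\bar T+\frac1c\big(\bar T'-\overline{u^1T}\big).
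\end{equation}
The function $I_n$ decreases from $1$ to $0$. By (\ref{en}), $\bar T'/c$ is bounded in
$L^2(\R)$ and $\overline{u^1T}/c=\overline{u^1(T-\bar T)}/c$ is bounded in $L^1(\R)$.

Fix $\gamma\in(0,1)$ so small that $\bar T\leq2\gamma$ implies
$\max_iT_i\leq\theta_0/2$. By (\ref{In}), the set $\{I_n\leq\gamma,\ \bar T>2\gamma\}$
has measure at most $C$. The integral of $\overline{f(T)}$ over $\{I_n\leq\gamma\}$
equals $\gamma c$. So (\ref{cold}) yields $\gamma c\leq o(1)c+C$, which proves (i) and
(iii).

{\em 3. The pressure.} The bound on $F$ follows from (i). Since $u$ is bounded,
$\mathcal{N}\in L^2(D)$, and so $u\in H^2(D)$. By (i) and Lemma \ref{geom} (ii):
$$\|\mathcal{N}\|\leq\frac{Ch^2}\delta\|u\|_{L^6}\|\nabla u\|_{L^2}^{1/2}
\|\nabla u\|_{L^6}^{1/2}\leq\frac{C\delta}{\sqrt h}\big(h^2\|\nabla^2u\|+1\big)^{1/2}.$$
As $\delta/\sqrt h=\sqrt n$, Lemma \ref{geom} (iii) gives
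$h^2\|\nabla^2u\|+\|\nabla p\|\leq Cn$. The bounds on $\mathcal{N}_*$ follow from
$\mathcal{N}_*\leq Ch^2|u|_*|\nabla u|_*$ and
$\sup_x|u|_*^2\leq2\|u\|\|u_x\|\leq C/h$.
\end{proof}

\section{The limit and nonexistence of fully burning waves}

We keep the assumptions of the last section and derive Darcy's law. Let $t$ be the
vertical coordinate measured from the axis of a tooth or of a duct. The Poiseuille
profile $\phi(t)=6(1/4-t^2/h^2)$ vanishes on the walls, has mean $1$, and satisfies
$-k\phi''=1$.

\begin{lemma}\label{comb}
There are functions $p_i(x)$ such that $p_i'+z_iT_i'+u_i\to0$ in the sense of
distributions (after arbitrary translations), and:
$$\|p_i'\|_{L^2(\R)}\leq C,\qquad\|p_i-\langle p\rangle_i\|^2_{L^2(\R)}\leq Cn^3\delta.$$
\end{lemma}
\begin{proof}
On each tooth of the comb $i$, let $\phi_i$ be $\phi(t)$ times a smooth cut-off in $y$
of scale $h$, which vanishes within $2h$ of the ends of the tooth and equals $1$ beyond
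$3h$. Elsewhere let $\phi_i=0$. Then $\phi_i=0$ on $\partial\Omega$, the functions
$\phi_i$ and $k\Delta\phi_i$ are bounded by $C$, and $-k\Delta\phi_i=1$ on $\omega_i$
outside a set of area $Ch\delta$. Write $[g]_i=\int_\Omega\phi_ig/\int_\Omega\phi_i$. We
have $\int_\Omega\phi_i=\delta^2(a_i+o(1))$ and $[\hat z]_i=z_i+o(1)$.

Define $p_i=[p-ku^1_x]_i$. The second bound follows from Lemma \ref{geom} (i) and Lemma
\ref{bounds}. By the first component of (\ref{mom}):
$$p_i'+[\hat zT]_i'=\frac{\int_\Omega u^1k\Delta\phi_i}{\int_\Omega\phi_i}
+[F^1+\mathcal{N}^1]_i=-u_i+o(1)\qquad\mbox{in }L^2(\R).$$
This gives the first bound. It also gives the convergence, because
$[\hat zT]_i-z_iT_i\to0$ in $L^2_{loc}(\R)$ by Lemma \ref{geom} (i).
\end{proof}

Fix a duct. Let $\lambda$ be the length of $N_{ij}$, so that $n\lambda\to1/\kappa_{ij}$,
and let $e$ be the unit vector along it from $i$ to $j$. For $s\in(0,\lambda)$ put
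$s_*=\min\{s,\lambda-s\}$. Let $\zeta(s)$ be $0$ for $s_*\leq\delta$, $1$ for
$s_*\geq\sqrt\delta$, and affine in $\log s_*$ in between. Define:
$$w_{ij}=\frac{p_i-p_j+z_{ij}(T_i-T_j)}{n\lambda},\qquad U=n\,w_{ij}(x)\,\phi(t)\,e.$$
In the next lemma and its proof, the norms $\|\cdot\|$ are taken over $\R\times N_{ij}$.

\begin{lemma}\label{duct}
We have $\|\zeta(u-U)\|\to0$ and $\|w_{ij}\|_{H^1(\R)}\leq C$.
\end{lemma}
\begin{proof}
{\em 1.} By Lemmas \ref{geom}, \ref{bounds} and \ref{comb}, $\|w_{ij}'\|_{L^2}\leq C$
and $\|w_{ij}\|_{L^2}+\|w_{ij}\|_{L^\infty}\leq Cn$. Let:
$$v=u-U,\qquad\tilde p=p_i+z_{ij}T_i-n\,w_{ij}\,s,\qquad\pi=p+z_{ij}T-\tilde p.$$
Then $\mathrm{div}\,v=0$, $\|v\|+h\|\nabla v\|\leq Cn$ and $\|U_x\|\leq C$. The function
$\tilde p$ interpolates linearly between $p_i+z_{ij}T_i$ and $p_j+z_{ij}T_j$. Since
$|N_{ij}|\leq C\delta^2/n^2$, we have $\|\tilde p_x\|\leq C/n$. By (\ref{mom}):
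\begin{equation}\label{v}
-k\Delta v+\nabla\pi=\tilde F+kU_{xx}+\mathcal{N},
\end{equation}
where $\tilde F=F+(z_{ij}-\hat z)\nabla T-\tilde p_xe_1$ satisfies
$\|\tilde F\|\leq C/n$.

For $\delta\leq s_*\leq\sqrt\delta$, the same three lemmas give
$\int_\R\fint_{\Sigma_s}\pi^2\leq Cn^3s_*$. As $|\zeta'|\leq2/(s_*|\log\delta|)$ and
$h/\delta^2=1/n$, it follows that:
$$\|\zeta'\pi\|^2\leq Cn^2/|\log\delta|.$$

{\em 2.} Testing (\ref{v}) with $\zeta^2v$, we obtain:
\begin{equation*}
\begin{split}
k\|\zeta\nabla v\|^2\leq{}&\|\tilde F\|\|\zeta v\|+2\|\zeta'\pi\|\|v\|
+k\big(2\|\zeta'v\|+\|U_x\|\big)\|\nabla v\|\\
&+\delta^{-2}\Big|\int\zeta^2\mathcal{N}\cdot U\Big|
+\delta^{-2}\Big|\int\zeta^2\mathcal{N}\cdot u\Big|.
\end{split}
\end{equation*}
The second term on the right is at most $Cn^2|\log\delta|^{-1/2}$, the third at most
$Cn^2h/\delta$, and the fourth at most $Cn^2h$. In the last one we integrate by parts,
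using $(u\cdot\nabla u)\cdot u=\frac12\mathrm{div}(|u|^2u)$, and bound it by:
$$Ch^2\delta^{-3}\int_D|u|^3\leq Ch^2\delta^{-3}\|u\|_{L^2(D)}^{3/2}
\|u\|_{L^6(D)}^{3/2}\leq Ch^{1/2}.$$
By the Poincar\'e inequality in $t$, we conclude that
$\|\zeta v\|^2\leq Cn^{-1}\|\zeta v\|+o(1)$. Thus $\|\zeta v\|\to0$, and
$\|w_{ij}\|_{L^2}\leq C\|\zeta U\|\leq C\|u\|+o(1)\leq C$.
\end{proof}

\begin{lemma}\label{limit}
Consider fully burning waves as above for infinitely many $n$, translated arbitrarily
in $x$. Along a subsequence, the speeds converge, and the functions $T_i$ and $I_n$
converge locally uniformly to the temperatures and to the function $I$ of a ring wave
with the limiting speed.
\end{lemma}
\begin{proof}
{\em 1.} Add a constant to $p$ so that $p_B(0)=0$. By the above bounds, along a
subsequence $c$ converges to a positive number, $T_i,p_i,w_{ij}$ converge locally
uniformly, and $T_i',u_i$ converge weakly in $L^2(\R)$. We keep the same letters for
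the limits. They satisfy $u_i=-\Pi_i'$ and the formula for $w_{ij}$ in (\ref{flow}).

For $\tau\in[0,1]$, let $\Theta_{ij}(x,\tau)$ be the mean of $T(x,\cdot)$ over
$\Sigma_{\lambda\tau}$. Then:
$$\int_\R\int_0^1|\partial_\tau\Theta_{ij}|^2\leq n\lambda\|\nabla T\|^2\leq C,$$
and $\|T-\Theta_{ij}\|\leq Ch$ on the duct. So $\Theta_{ij}$ converges weakly in
$L^2_{loc}(\R,H^1(0,1))$, along a further subsequence. By Lemma \ref{geom} (i), the
limit equals $T_i$ at $\tau=0$ and $T_j$ at $\tau=1$.

{\em 2.} Let $\xi$ be a function on $\Omega$ equal to a constant $\xi_i$ on $\omega_i$
and to $\xi_{ij}(s/\lambda)$ on $N_{ij}$, where $\xi_{ij}$ is smooth, equal to $\xi_i$
near $0$ and to $\xi_j$ near $1$. For $\psi\in\mathcal{C}_c^\infty(\R)$, the temperature
equation gives:
$$\delta^{-2}\int_D\big((cT-u^1T+T_x)\psi'-f(T)\psi\big)\xi
=\delta^{-2}\int_D(Tu-\nabla T)\cdot\nabla\xi\,\psi.$$
On the left, the ducts contribute $o(1)$ because their relative area vanishes. On
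$\omega_i$ we may replace the undifferentiated $T$ by $T_i$, by Lemma \ref{geom} (i).
On the right, $\|\psi\nabla\xi\|\leq C$ and $\zeta=1$ on the support of $\nabla\xi$. So
we may replace $u$ by $U$, and then $T$ by $\Theta_{ij}$. In the limit:
$$\sum_i\xi_ia_i\int_\R\big((V_iT_i+T_i')\psi'-f(T_i)\psi\big)
=\sum_{\rm ducts}\int_\R\int_0^1J_{ij}\,\xi_{ij}'\,\psi,$$
where $J_{ij}=w_{ij}\Theta_{ij}-\kappa_{ij}\partial_\tau\Theta_{ij}$.

Taking all $\xi_i=0$, we see that $J_{ij}$ does not depend on $\tau$. Solving this
linear equation for $\Theta_{ij}$, with its two boundary values, we find
$J_{ij}=w_{ij}T_i+b_{ij}(T_i-T_j)$. Taking $\xi_i=1$ for one cell and $0$ for the
others, we get:
$$-a_i(V_iT_i+T_i')'+\sum_jJ_{ij}=a_if(T_i).$$
The same argument applied to $\mathrm{div}\,u=0$ yields $a_iu_i'+\sum_jw_{ij}=0$. These
two identities give (\ref{heat}), and they show that $T_i,p_i\in\mathcal{C}^2$.

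{\em 3.} The functions $w_{ij}$, $u_i$ and $T_i-T_j$ belong to $H^1(\R)$, so they are
bounded and vanish at infinity. Since $T_i'\in L^2$ and $T_i''$ is bounded, $T_i'$
vanishes at infinity as well. The sum $\sum a_iu_i$ is constant, hence zero. After adding
a common constant to the $p_i$ we thus have $\sum a_i\Pi_i=0$, and the $p_i$ are bounded
because their differences are. So the limit is a ring wave. Finally, the $I_n$ are
uniformly Lipschitz, and by (\ref{In}) they converge to $I$ in the sense of
distributions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We show that $\Omega=\Omega_n$ and $R=R_n$ have the required property for all large $n$.
Otherwise, there are fully burning waves as above for infinitely many $n$. By Lemma
\ref{bounds}, we may assume that their speeds converge to some $c>0$.

First translate each wave so that $0$ is the last point where $T_P=\beta$. Lemma
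\ref{limit} gives a ring wave with speed $c$ satisfying (W1).

Next, let $\theta\in\{0,\theta_*\}$. For small $\gamma>0$, the integral of
$\overline{f(T)}$ over the set $\{\theta\leq I_n\leq\theta+\gamma\}$ is at least
$\gamma/C$. By Lemma \ref{bounds} (iii), for large $n$ this set contains a point where
$\max_iT_i>\theta_0-\gamma$. Letting $\gamma\to0$ slowly, we find points $x_n$ with:
$$I_n(x_n)\to\theta,\qquad\liminf_{n\to\infty}\max_iT_i(x_n)\geq\theta_0.$$
Translating $x_n$ to $0$ and using Lemma \ref{limit}, we obtain ring waves with the same
speed $c$ which satisfy (W2) and (W3). This contradicts Theorem \ref{ring}.
\end{proof}

The inertial terms entered the proof only as errors, so Theorem \ref{main} holds also
for the Stokes-Boussinesq system of \cite{Le}. On the other hand, our channel is nearly
horizontal, its cross-section depends on $f$, and the circulation around the hole is
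essential to the argument. We do not know whether fully burning waves always exist in
two-dimensional strips, or when $\Omega$ is convex.

\begin{thebibliography}{99}

\bibitem{BCR} H. Berestycki, P. Constantin and L. Ryzhik,
\textit{Non-planar fronts in Boussinesq reactive flows},
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire, {\bf 23} (2006), 407--437.

\bibitem{BH1} H. Berestycki and F. Hamel, \textit{Non-existence of travelling front
solutions of some bistable reaction-diffusion equations},
Adv. Differential Equations, {\bf 5} (2000), 723--746.

\bibitem{BH2} H. Berestycki and F. Hamel, \textit{Front propagation in periodic
excitable media}, Comm. Pure Appl. Math., {\bf 55} (2002), 949--1032.

\bibitem{BLL} H. Berestycki, B. Larrouturou and P.-L. Lions,
\textit{Multi-dimensional travelling-wave solutions of a flame propagation model},
Arch. Rational Mech. Anal., {\bf 111} (1990), 33--49.

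\bibitem{BNS} H. Berestycki, B. Nicolaenko and B. Scheurer, \textit{Traveling wave
solutions to combustion models and their singular limits},
SIAM J. Math. Anal., {\bf 16} (1985), 1207--1242.

\bibitem{BN} H. Berestycki and L. Nirenberg, \textit{Travelling fronts in cylinders},
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire, {\bf 9} (1992), 497--572.

\bibitem{CKR} P. Constantin, A. Kiselev and L. Ryzhik, \textit{Fronts in reactive
convection: bounds, stability and instability},
Comm. Pure Appl. Math., {\bf 56} (2003), 1781--1803.

\bibitem{CLR} P. Constantin, M. Lewicka and L. Ryzhik, \textit{Traveling waves in 2D
reactive Boussinesq systems with no-slip boundary conditions},
Nonlinearity, {\bf 19} (2006), 2605--2615.

\bibitem{FM} P.C. Fife and J.B. McLeod, \textit{The approach of solutions of nonlinear
diffusion equations to travelling front solutions},
Arch. Rational Mech. Anal., {\bf 65} (1977), 335--361.

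\bibitem{F} R. FitzHugh, \textit{Impulses and physiological states in theoretical
models of nerve membrane}, Biophys. J., {\bf 1} (1961), 445--466.

\bibitem{G} G.P. Galdi, \textit{An introduction to the mathematical theory of the
Navier-Stokes equations. Steady-state problems}, 2nd edition, Springer, 2011.

\bibitem{GHT} Q. Griette, C. Henderson and O. Turanova, \textit{Speed-up of traveling
waves by negative chemotaxis}, arXiv:2210.10067.

\bibitem{HR} K.P. Hadeler and F. Rothe, \textit{Travelling fronts in nonlinear
diffusion equations}, J. Math. Biol., {\bf 2} (1975), 251--263.

\bibitem{He} C. Henderson, \textit{Pulsating fronts in a 2D reactive Boussinesq
system}, Comm. Partial Differential Equations, {\bf 39} (2014), 1555--1595.

\bibitem{Le} M. Lewicka, \textit{Existence of traveling waves in the Stokes-Boussinesq
system for reactive flows}, J. Differential Equations, {\bf 237} (2007), 343--371.

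\bibitem{LM} M. Lewicka and P.B. Mucha, \textit{On the existence of traveling waves in
the 3D Boussinesq system}, Comm. Math. Phys., {\bf 292} (2009), 417--429.

\bibitem{PTE} Yu. Petrova, S. Tikhomirov and Ya. Efendiev, \textit{Propagating terrace
in a two-tubes model of gravitational fingering}, arXiv:2401.05981.

\bibitem{SG} D.L. Scharfetter and H.K. Gummel, \textit{Large-signal analysis of a
silicon Read diode oscillator}, IEEE Trans. Electron Devices, {\bf 16} (1969), 64--77.

\bibitem{VR} N. Vladimirova and R. Rosner, \textit{Model flames in the Boussinesq
limit: the effects of feedback}, Phys. Rev. E, {\bf 67} (2003), 066305.

\end{thebibliography}
\end{document}
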